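\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry,enumerate}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand\M{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\PP{\mathbb{P}}
\newcommand\Fq{\mathbb{F}_q}
\newcommand\Om{\widehat{\Omega}}

\begin{document}
\title{Antispecial cycles on Drinfeld spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
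\maketitle

\begin{abstract}
Terstiege found equations and intersection multiplicities for antispecial cycles on the Drinfeld upper half plane over $\mathbb{Q}_p$, $p>3$. We treat Drinfeld spaces of every dimension over every $p$-adic field. An antispecial cycle turns out to be the zero scheme of a logarithmic vector field, and no other type of semilinear endomorphism always gives cycles with the expected number of equations. The intersection numbers with the components of the special fibre are Green polynomials. For elliptic endomorphisms, those with horizontal divisors are given by a resultant and by integrals over division algebras. On the half plane we obtain Terstiege's intersection formula without any restriction on the field.
\end{abstract}

\section*{Introduction}

Fix a prime $p$, a finite extension $F$ of $\mathbb{Q}_p$ and an integer $d\geq 2$. We write $O$ for the ring of integers of $F$, $\pi$ for a uniformizer and $\Fq$ for the residue field, and we normalize $v(\pi)=1$ and $|\pi|=q^{-1}$. Let $W$ be the completed maximal unramified extension of $O$, with residue field $k$. Let $D$ be the central division algebra of invariant $1/d$ over $F$. Its maximal order is $O_D=O_d[\Pi]$, where $O_d/O$ is unramified of degree $d$, and where $\Pi^d=\pi$ and $\Pi$ acts on $O_d$ through the Frobenius.

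Let $S$ be a $W$-scheme on which $p$ is locally nilpotent. By a \emph{special formal $O_D$-module} over $S$ we mean a $p$-divisible formal $O$-module $X$ of $O$-height $d^2$ with an action $\iota$ of $O_D$ that makes $\Lie X$ an invertible $O_d\otimes_O\mathcal{O}_S$-module. Choose one such module $\mathbb{X}$ over $k$. Let $\M$ be the moduli space of pairs $(X,\varrho)$, where $\varrho$ is an $O_D$-linear quasi-isogeny of height $0$ from $\mathbb{X}$ to $X$ modulo $\pi$. The $O_D$-linear quasi-endomorphisms of $\mathbb{X}$ form an algebra $\End(V)$, where $V$ is an $F$-vector space of dimension $d$. Drinfeld \cite{D} identified $\M$ with the semistable formal model $\Om$ over $W$ of the complement of the rational hyperplanes in $\PP(V)$. This model is glued from charts $\Om_\Delta$ indexed by the simplices $\Delta$ of the building of $PGL(V)$. The components $B_\Lambda$ of its special fibre are indexed by the homothety classes of lattices $\Lambda\subset V$.

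For a quasi-endomorphism $j$ of $\mathbb{X}$, let $Z(j)\subset\M$ be the locus where $\varrho j\varrho^{-1}$ comes from an endomorphism of $X$. It is a closed formal subscheme by \cite{RZ}, Proposition 2.9. Given an $F$-automorphism $*=\Int(b_*)$ of $D$, we call $j$ and $Z(j)$ \emph{$*$-special} if $j\iota(a)=\iota(a^*)j$ for all $a\in D$. We impose no trace condition. The \emph{class} of $*$ is $v(\Nrd b_*)$ modulo $d$. Units of $O_D$ do not affect $Z(j)$, so the $*$-special cycles of class $m$ are the cycles $Z(\iota(\Pi)^mg)$ with $g\in\End(V)$. We call the cycles of class $0$ \emph{special} and those of class $-1$ \emph{antispecial}. For $d=2$ these notions are due to Kudla and Rapoport \cite{KR} and to Terstiege \cite{T1}, respectively.

The two main theorems on antispecial cycles in \cite{T1} concern $d=2$, $F=\mathbb{Q}_p$ and $p>3$, with a partial extension to $p=3$. Theorem 0.1 there says that a nonempty cycle $Z(\iota(\Pi)^{-1}g)$, with $g$ invertible of trace $0$, is the divisor $Z(g)^{\rm pure}$ that remains when the zero-dimensional components of $Z(g)$ are removed. Theorem 0.2 there gives the intersection multiplicity of two such divisors.

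\medskip
Our first aim is to find the equations for all $d$, $F$ and $p$. Let $\Theta$ be the logarithmic tangent bundle of $\M$ over $W$; it has rank $d-1$. A vector $u\in V$ defines a linear form $z_u$ on $\PP(V)$, and $g\in\End(V)$ defines a vector field $\xi_g$ by the derivation $z_u\mapsto z_{gu}$. Let $U(g)$ be the union of the charts $\Om_\Delta$ for which $g$ maps every lattice of $\Delta$ into itself. On $U(g)$ the field $\xi_g$ is a section of $\Theta$. We denote its zero scheme by $Y(g)$.

\begin{The}\label{A}
Let $g\in\End(V)$ and $j=\iota(\Pi)^{-1}g$. If $g$ is not topologically nilpotent, then $Z(j)$ is empty. Otherwise
\[
Z(j)=Y(g).
\]
Explicitly, if $\Delta$ is $g$-stable and $e_1,\dots,e_d$ is a basis adapted to $\Delta$, then $Z(j)$ is given in $\Om_\Delta$ by the $d-1$ equations
\[
\frac{z_{ge_1}}{z_{e_1}}=\frac{z_{ge_2}}{z_{e_2}}=\dots=\frac{z_{ge_d}}{z_{e_d}}.
\]
\end{The}

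For $d=2$ this gives Terstiege's first theorem over every $F$ (Corollary \ref{pure}). The argument in \cite{T1} uses divided powers on ramified test rings, which is where the condition on $p$ comes from. We study instead the action of the automorphism $1+g$ on the finite group scheme $X[\Pi]$.

For $d>2$ there are several nonzero classes. The next result shows that the class $-1$ is the only one to which the divisor property extends.

\begin{The}\label{B}
The following conditions on an $F$-automorphism $*$ of $D$ are equivalent.
\begin{enumerate}[(i)]
\item In every complete local ring of $\M$, the ideal of every $*$-special cycle can be generated by $d-1$ elements.
\item The class of $*$ is $-1$.
\end{enumerate}
\end{The}

Our second aim is the intersection calculus. Let $\mathcal{K}_g$ be the Koszul complex of the section $\xi_g$. For an effective divisor $C$ that meets $Y(g)$ in a proper scheme on which $\pi$ is nilpotent, put
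\[
(Y(g),C)=\chi(\mathcal{K}_g\otimes\mathcal{O}_C),
\]
where $\chi$ is the alternating sum of the $W$-lengths of the cohomology groups. We extend this linearly to differences of such divisors. By Theorem \ref{A} this defines $(Z(j),C)$ for antispecial cycles. If $Z(j)$ has dimension one, then $\mathcal{K}_g$ is a resolution of $\mathcal{O}_{Z(j)}$, so for $d=2$ we recover the definition of \cite{KR} and \cite{T1}.

Let $N\neq0$ be a finite $\Fq[t]$-module. If $N$ is killed by a power of an irreducible polynomial of degree $m$ and needs exactly $r$ generators, put
\[
Q(N)=m\prod_{i=1}^{r-1}(1-q^{mi}).
\]
If $N$ is not primary, put $Q(N)=0$. On nilpotent modules $Q$ is the Green polynomial of a Coxeter torus.

\begin{The}\label{C}
For every $g\in\End(V)$ and every lattice $\Lambda$,
\[
(Y(g),B_\Lambda)=\begin{cases} Q(\Lambda/\pi\Lambda)&\text{if } g\Lambda\subset\Lambda,\\ 0&\text{otherwise,}\end{cases}
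\]
where $t$ acts through $g$.
\end{The}

It follows that the cycles $Y(g)$ and the antispecial cycles are numerically exchanged by the Fourier transform on $\End(V)$ (Corollary \ref{fourier}).

Our third aim is a closed formula for divisors with horizontal components. Suppose that the characteristic polynomial $P$ of $g$ is irreducible and lies in $O[t]$; then $Y(g)$ is proper over $W$. Choose $e\in V$, $e\neq0$, and put
\[
z_a=z_{g^{a-1}e},\qquad \omega=\sum_{a=1}^d(-1)^{a-1}z_a\,dz_1\wedge\dots\wedge\widehat{dz_a}\wedge\dots\wedge dz_d .
\]
A rational section of the anticanonical bundle of $\PP(V)$ over $W[1/p]$ has the form $f=\Phi(z_1,\dots,z_d)/\omega$, where $\Phi$ is a homogeneous rational function of degree $d$. It defines a meromorphic section of $\det\Theta$, hence a divisor $\dv f$ on $\M$. We assume that $\Phi$ is regular and nonzero at the points $(1,\lambda,\dots,\lambda^{d-1})$ with $P(\lambda)=0$, and we put
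\[
\Res(g,f)=\prod_{P(\lambda)=0}\Phi(1,\lambda,\dots,\lambda^{d-1}).
\]
If the successive quotients in one period of a simplex $\Delta$ have dimensions $n_1,\dots,n_s$, let $\kappa(\Delta)=\sum_{a<b}n_an_b$.

\begin{The}\label{D}
Under these assumptions
\begin{align*}
(Y(g),\dv f)&=v(\Res(g,f))+\sum_{\Delta\ g\text{-stable}}(-1)^{\dim\Delta}\kappa(\Delta)\\
&=v(\Res(g,f))-\sum_{i=1}^{d-1}(d-i)\int_{O_{D_i}}\bigl(|\Nrd P(x)|^{-1}-1\bigr)\,dx .
\end{align*}
Here $D_i$ is a central division algebra of degree $i$ over $F$, and $dx$ is the additive Haar measure that gives $O_{D_i}^\times$ volume $1$.
\end{The}

For example, if the roots of $P$ have valuation $m/d$ with $m$ prime to $d$, then the antispecial cycle of $j=\iota(\Pi)^{-1}g$ satisfies
\begin{equation}\label{example}
(Z(j),\dv f)=v(\Res(g,f))-\sum_{i=1}^{d-1}(d-i)\sum_{n=0}^{m-1}q^{\min(n(d-i),\,(m-n)i)}.
\end{equation}

On the half plane two antispecial cycles have complementary dimensions. Their intersection number has the same shape as the first expression in Theorem \ref{D}.

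\begin{The}\label{E}
Let $d=2$, and let $g_1,g_2\in\End(V)$ satisfy $\det(g_1g_2-g_2g_1)\neq0$. The number $n$ of vertices that are stable under both is finite. If $n=0$, then $Y(g_1)$ and $Y(g_2)$ are disjoint. Otherwise
\[
(Y(g_1),Y(g_2))=v\bigl(\det(g_1g_2-g_2g_1)\bigr)+1-n .
\]
\end{The}

Proposition \ref{count} evaluates $n$ for every $F$, dyadic fields included. The three cases of Terstiege's second theorem are special cases (Remark \ref{compare}).

\medskip
In \cite{T1} the intersection formula is applied to a case of the Kudla--Rapoport conjecture on Hirzebruch--Zagier cycles. For odd $p$ that conjecture was then proved in \cite{T2}. It was extended to GSpin spaces by Li and Zhang \cite{LZ}, and to general base fields by X.~Li \cite{XL}. We do not return to the comparison with representation densities. Special cycles on the half plane over $\mathbb{Q}_2$ are treated in \cite{KRY}, and for $F=\mathbb{Q}_p$ with $p$ odd the antispecial cycles on the half plane reappear as the $\mathcal{Y}$-cycles of He and Zhu \cite{HZ}. For $d=4$, Li and Mihatsch \cite{LM} intersect two embedded half planes. We know of no earlier description of antispecial cycles for $d>2$. For classes other than $0$ and $-1$ we prove only the negative statement in Theorem \ref{B} and give no general equations.

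Several of our tools come from elsewhere. Raynaud's classification was applied to $X[\Pi]$ by Teitelbaum \cite{Te}, Wang \cite{Wa} and Junger \cite{J} in their work on the first Drinfeld covering. The models in Section 1 are those of Mustafin \cite{Mu} and Faltings \cite{Fa}. The identity over $\Fq$ behind Corollary \ref{fourier} is an instance of the known compatibility of Fourier transforms with Deligne--Lusztig induction, see \cite{Le}. The alternating sums over simplices are modelled on Kottwitz's Euler--Poincar\'e functions \cite{Ko}. Integrals of inverse resultants also occur, for Lubin--Tate spaces, in the work of Q.~Li \cite{QL}.

There are five sections. Section 1 sets up charts and vector fields. Theorems \ref{A} and \ref{B} are proved in Section 2. Section 3 contains Theorem \ref{C} and the first formula of Theorem \ref{D}. Section 4 deals with the half plane, and Section 5 converts the sum over simplices into integrals.

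\section{Lattices, semistable models and logarithmic vector fields}

A \emph{vertex} is a homothety class of $O$-lattices in $V$. A \emph{simplex} of dimension $s-1$ is a strictly increasing chain of lattices $\Delta=(\Lambda_i)_{i\in\mathbb{Z}}$ with $\Lambda_{i-s}=\pi\Lambda_i$, up to renumbering. We put $n_i=\dim\Lambda_i/\Lambda_{i-1}$. Lifting a basis of $\Lambda_i/\Lambda_{i-1}$ for each $i=1,\dots,s$ gives a basis of $V$, which we call \emph{adapted} to $\Delta$. The vectors that come from $\Lambda_i/\Lambda_{i-1}$ form its $i$-th \emph{layer}.

A nonempty set $\cS$ of lattices is \emph{convex} if it is closed under homotheties, sums and intersections. Suppose that $\cS$ is convex and has finitely many vertices. Let $\PP_\cS$ be the $W$-scheme of families of invertible quotients
\[
\ell_\Lambda:\Lambda\otimes_O\mathcal{O}_S\longrightarrow\mathcal{L}_\Lambda\qquad(\Lambda\in\cS)
\]
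that are invariant under homotheties and for which every inclusion $\Lambda\subset\Lambda'$ induces a map $\mathcal{L}_\Lambda\to\mathcal{L}_{\Lambda'}$. It is closed in a finite product of projective spaces, and its generic fibre is $\PP(V)$.

\begin{Lem}\label{critical}
To every $x\in\PP_\cS(k)$ belongs a simplex $\Delta(x)=(\Lambda_i)$ in $\cS$ such that $\Lambda_{i-1}$ is the largest member of $\cS$ in the kernel of $\ell_{\Lambda_i}(x):\Lambda_i\to k$. Near $x$, the projection $\PP_\cS\to\PP_{\Delta(x)}$ is an open immersion.
\end{Lem}

\begin{proof}
Call $\Lambda\in\cS$ critical if it is killed by $\ell_{\Lambda'}(x)$ for every $\Lambda'\supsetneq\Lambda$ in $\cS$. Two critical lattices are nested, since the form attached to their sum cannot kill both. Given any $\Lambda\in\cS$, choose $\Lambda'\supset\Lambda$ in $\cS$ maximal among the finitely many lattices whose form does not kill $\Lambda$. Then $\Lambda'$ is critical, and no smaller critical lattice contains $\Lambda$. So the critical lattices form a simplex with the stated property.

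It follows that near $x$ each $\ell_\Lambda$ is the restriction of $\ell_{\Lambda_i}$, where $\Lambda_i$ is the smallest critical lattice containing $\Lambda$. Conversely, these restrictions form a compatible family on the open subset of $\PP_{\Delta(x)}$ where they are surjective.
\end{proof}

Choose a basis $e_1,\dots,e_d$ adapted to $\Delta=\Delta(x)$. In the $i$-th layer choose a basis vector $w_i$ that is not killed by $\ell_{\Lambda_i}(x)$, and put $w_{s+1}=\pi^{-1}w_1$. The open subset of $\PP_\Delta$ on which each $w_i$ generates $\mathcal{L}_{\Lambda_i}$ is
\begin{equation}\label{chart}
\Spec W[t_1,\dots,t_s,(y_a)]/(t_1\cdots t_s-\pi),\qquad t_i=\frac{z_{w_i}}{z_{w_{i+1}}},\quad y_a=\frac{z_{e_a}}{z_{w_i}}.
\end{equation}
Here $e_a$ runs through the other $d-s$ basis vectors, and in the formula for $y_a$ the index $i$ is the layer of $e_a$. Thus $\PP_\cS$ is strictly semistable. Its special fibre has the components $B'_\Lambda=\{x:\Lambda\in\Delta(x)\}$, and $B'_{\Lambda_i}$ has the local equation $t_i=0$. The bundle $\Theta$ is dual to the module with generators $dt_i/t_i$ and $dy_a$ and the relation $\sum_i dt_i/t_i=0$.

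The chart $\Om_\Delta$ is the open part of the $\pi$-adic completion of $\PP_\Delta$ on which every $u\in\Lambda_i\setminus\Lambda_{i-1}$ generates $\mathcal{L}_{\Lambda_i}$, for all $i$ (see \cite{RZ}, Chapter 3). The union of the $\Om_\Delta$ with $\Delta\subset\cS$ is therefore open both in $\M$ and in the completion of $\PP_\cS$. A point $x\in\PP_\cS(k)$ lies in it if and only if the kernel of $\ell_{\Lambda_i}(x)$ on $\Lambda_i$ equals $\Lambda_{i-1}$ for all $i$. We use the notation $\Delta(x)$ and the coordinates (\ref{chart}) on $\M$ as well. There the $y_a$ are units.

Now let $\Delta$ be $g$-stable, and put $\lambda_u=z_{gu}/z_u$. Then
\begin{equation}\label{field}
\frac{\xi_g(t_i)}{t_i}=\lambda_{w_i}-\lambda_{w_{i+1}},\qquad \xi_g(y_a)=\frac{z_{ge_a}}{z_{w_i}}-\lambda_{w_i}y_a .
\end{equation}
These functions are regular on (\ref{chart}), so $\xi_g$ is a section of $\Theta$. It vanishes at an $S$-valued point if and only if there is a function $\lambda$ on $S$ with
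\begin{equation}\label{eigen}
\ell_{\Lambda_i}\circ g=\lambda\cdot\ell_{\Lambda_i}\quad\text{for all } i.
\end{equation}
On $\Om_\Delta$ all the $\lambda_u$ are regular, and the zero scheme is given by $\lambda_{e_1}=\dots=\lambda_{e_d}$.

\begin{Lem}\label{proper}
\begin{enumerate}[(i)]
\item Suppose that the characteristic polynomial of $g$ is irreducible and integral. The set $\cS$ of all $g$-stable lattices is convex with finitely many vertices, and $Y(g)$ is the completion of the zero scheme of $\xi_g$ on $\PP_\cS$.
\item Let $g$ be arbitrary and let $\Lambda$ be $g$-stable. Let $\cS$ consist of the multiples of the $g$-stable lattices between $\pi\Lambda$ and $\Lambda$. Then $\cS$ is convex, and $Y(g)\cap B_\Lambda$ is the zero scheme of $\xi_g$ on $B'_\Lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
Convexity is clear in both cases. The finiteness in (i) holds because $O[g]$ is an order in a field. Let $x\in\PP_\cS(k)$ be a zero of $\xi_g$, lying on $B'_\Lambda$ in case (ii), and let $\Delta(x)=(\Lambda_i)$. By (\ref{eigen}) the kernel of $\ell_{\Lambda_i}(x)$ is a $g$-stable lattice between $\Lambda_{i-1}$ and $\Lambda_i$. In both cases it belongs to $\cS$, so it equals $\Lambda_{i-1}$ by Lemma \ref{critical}. Hence $x$ lies in the open part shared with $\M$. Conversely, every point of $Y(g)$, respectively of $Y(g)\cap B_\Lambda$, has its simplex in $\cS$.
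\end{proof}

If $\Lambda$ is not $g$-stable, then $B_\Lambda$ does not meet $U(g)$. So $Y(g)\cap B_\Lambda$ is projective for every $\Lambda$, and $Y(g)$ is closed in $\M$.

\section{Equations for antispecial cycles}

We use two properties of Drinfeld's isomorphism $\M\cong\Om$; see \cite{D}, \S2, and \cite{RZ}, Theorem 3.72 and the construction of the isomorphism there.

\begin{enumerate}
\item[(D1)] Let $\gamma\in GL(V)$ with $\det\gamma\in O^\times$. Then $\gamma$ has height $0$, and the automorphism $(X,\varrho)\mapsto(X,\varrho\gamma)$ of $\M$ is the automorphism $z_u\mapsto z_{\gamma u}$ of $\Om$.
\item[(D2)] The action of $O_d$ splits the Lie algebra of the universal module into line bundles $\Lie_a$, $a\in\mathbb{Z}/d$. The divisor of the map $\Pi:\Lie_a\to\Lie_{a+1}$ is the sum of the $B_\Lambda$ over the vertices of type $a$. The type of $\Lambda$ is its length relative to a fixed lattice, taken modulo $d$.
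\end{enumerate}

The field $\mathbb{F}=O_D/\Pi O_D$ acts on the group scheme $H=X[\Pi]$. Both have order $q^d$, which we write as $p^h$. We need the following case of Raynaud's classification (\cite{R}, Proposition 1.2.2 and Th\'eor\`eme 1.4.1). Let $R$ be a noetherian local domain of characteristic $0$ over $W$, and let $H$ be a finite flat $\mathbb{F}$-vector space scheme of order $p^h$ over $R$. Then
\begin{equation}\label{raynaud}
\mathcal{O}_H=R[\eta_i: i\in\mathbb{Z}/h]/(\eta_i^p-\delta_i\eta_{i+1}),
\end{equation}
where the $\delta_i\in R$ divide $p$. The element $\eta_i$ is a basis of the $\chi_i$-eigenspace of $\mathbb{F}^\times$ in the augmentation ideal. The $\chi_i$ are the fundamental characters; they are injective and pairwise distinct, and $\chi_{i+1}=\chi_i^p$.

\begin{Pro}\label{scalar}
Let $\gamma\in GL(V)$ with $\det\gamma\in O^\times$. Then $Y(\gamma)$ is the closed formal subscheme of $Z(\gamma)$ on which $\gamma$ acts on $X[\Pi]$ locally as an element of $\mathbb{F}^\times$.
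\end{Pro}

\begin{proof}
An isogeny of height $0$ is an isomorphism. So by (D1) the cycle $Z(\gamma)$ is the fixed point scheme of $\gamma$. It contains $Y(\gamma)$ by (\ref{eigen}). It therefore suffices to compare the two subschemes in the complete local ring $R$ of $\M$ at a fixed closed point $x$. This ring is a regular domain of characteristic $0$.

The element $\gamma$ preserves the chain $\Delta(x)$, and since its determinant is a unit it preserves each lattice of the chain. Thus the functions $\lambda_u=z_{\gamma u}/z_u$ are units in $R$. Let $\phi$ be the automorphism of $R$ induced by $\gamma$. In the coordinates (\ref{chart}),
\begin{equation}\label{action}
\frac{\phi(t_i)}{t_i}=\frac{\lambda_{w_i}}{\lambda_{w_{i+1}}},\qquad \frac{\phi(y_a)}{y_a}=\frac{\lambda_{e_a}}{\lambda_{w_i}}.
\end{equation}
Hence the ideal of $Z(\gamma)$ is
\begin{equation}\label{special}
J=\bigl(t_i(\lambda_{w_i}-\lambda_{w_{i+1}}),\ \lambda_{e_a}-\lambda_{w_i}\bigr)_{i,a},
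\end{equation}
where in the second family $i$ is the layer of $e_a$. By (\ref{field}) and (\ref{action}), the ideal of $Y(\gamma)$ is generated by $J$ and the elements $\phi(t_i)/t_i-1$.

Let $X$ be the universal module over $R$, and write $H=X[\Pi]$ in the form (\ref{raynaud}).

\medskip
\noindent\textbf{Claim:} \emph{Up to unit factors, the non-units among the $\delta_i$ are $t_1,\dots,t_s$.}

\medskip
By (\ref{raynaud}) the eigenspaces of $\mathbb{F}^\times$ on the cotangent module $\omega_H$ are the modules $R/(\delta_i)$. On the other hand, $\omega_H$ is the cokernel of $\Pi$ on the dual of $\Lie X$. By (D2) its nonzero eigenspaces are the modules $R/(t_i)$. Comparing annihilators proves the claim.

\medskip
The moduli interpretation of $\phi$ gives an $O_D$-linear isomorphism $\theta:\phi^*X\to X$. Modulo $J$ we have $\phi^*X=X$, and $\theta$ becomes the automorphism that lifts $\varrho\gamma\varrho^{-1}$. Since $\theta$ respects eigenspaces, there are units $c_i\in R$ with $\theta^*(\eta_i)=c_i\cdot\phi^*\eta_i$. The relations (\ref{raynaud}) give $c_i^p\phi(\delta_i)=\delta_ic_{i+1}$. As $R$ is a domain,
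\begin{equation}\label{key}
\frac{\phi(\delta_i)}{\delta_i}=\frac{c_{i+1}}{c_i^p}.
\end{equation}

Let $I\supset J$ be a proper ideal of $R$. Over $R/I$ the automorphism $\gamma$ acts on $H$ as $c\in\mathbb{F}^\times$ if and only if $c_i\equiv\chi_i(c)$ for all $i$. Such a $c$ exists if and only if $c_{i+1}\equiv c_i^p$ for all $i$. Indeed, these congruences force $c_0^{p^h-1}\equiv1$, and $\chi_0$ maps $\mathbb{F}^\times$ onto the $(p^h-1)$-th roots of unity of the local ring $R/I$.

By (\ref{key}) the condition says that $\phi(\delta_i)/\delta_i\equiv1$ modulo $I$ for all $i$. For a unit $\delta_i$ this holds already modulo $J$. By the claim, the remaining conditions are $\phi(t_i)/t_i\equiv 1$ for $i=1,\dots,s$. They say that $I$ contains the ideal of $Y(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $Z(j)$ has a point, then $j^d=\pi^{-1}g^d$ is an endomorphism of a $p$-divisible group over $k$. So it is integral over $O$, and $g$ is topologically nilpotent.

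Assume now that $g$ is topologically nilpotent, and put $\gamma=1+g$. Then $\det\gamma$ is a unit, $Z(\gamma)=Z(g)$ and $Y(\gamma)=Y(g)$. The quasi-endomorphism $j$ lifts if and only if $g$ lifts and kills $X[\Pi]$. Some power of $g$ lies in $\pi O[g]$, so over $Z(g)$ the action of $g$ on $X[\Pi]$ is nilpotent. Hence $\gamma$ acts on $X[\Pi]$ as a scalar if and only if $g$ acts as zero. Proposition \ref{scalar} now gives $Z(j)=Y(g)$. The explicit equations were found after (\ref{eigen}).
\end{proof}

\begin{Cor}\label{pure}
Let $g$ be topologically nilpotent. The cycles $Z(\iota(\Pi)^{-1}g)$ and $Z(g)$ agree on the smooth locus of $\M$. If $d=2$ and $g$ is not a scalar, then $Z(\iota(\Pi)^{-1}g)$ is a divisor and equals $Z(g)^{\rm pure}$.
\end{Cor}

\begin{proof}
The first assertion is the case $s=1$ of (\ref{special}). For $d=2$ the antispecial cycle has the nonzero equation $\lambda_{e_1}-\lambda_{e_2}$. At a double point, (\ref{special}) is the product of this principal ideal with the maximal ideal $(t_1,t_2)$.
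\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Theorem \ref{A} shows that (ii) implies (i). For the converse we give one example that serves for all other classes. Choose a basis $e_1,\dots,e_d$ of $V$, put $e_{a-d}=\pi e_a$, and let $\Lambda_a$ be spanned by $e_a,e_{a-1},\dots,e_{a-d+1}$. The maximal simplex $(\Lambda_a)$ belongs to a closed point with complete local ring
\[
R=W[[t_1,\dots,t_d]]/(t_1\cdots t_d-\pi),\qquad t_a=z_{e_a}/z_{e_{a+1}}.
\]
We read the indices of the $t_a$ modulo $d$. These elements form a regular system of parameters of the maximal ideal $\mathfrak{m}$. By (D2) we may number and trivialize the $\Lie_a$ so that $\Pi:\Lie_a\to\Lie_{a+1}$ is $t_a$ times a unit.

Define $g$ by $ge_1=\pi(e_1+e_0)$ and $ge_a=\pi a\,e_a$ for $2\leq a\leq d$. Then $g$ is topologically nilpotent and stabilizes the simplex. We have $\lambda_{e_1}=\pi(1+t_d)$, and $\lambda_{e_a}=\pi a$ for $2\leq a\leq d$. Put $j=\iota(\Pi)^{-1}g$, and let $I_m\subset R$ be the ideal of $Z(\iota(\Pi)^mj)$. Theorem \ref{A} and (\ref{special}) give
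\begin{equation}\label{known}
I_0=(\pi),\qquad I_1=\pi\cdot\bigl(t_1,\dots,t_{d-1},\,t_d(d-1-t_d)\bigr),\qquad I_d=(\pi^2).
\end{equation}
The ideals $I_m$ decrease with $m$. So for $0\leq m\leq d$ we can write $I_m=\pi\mathfrak{c}_m$ with $\pi\in\mathfrak{c}_m$.

We apply Grothendieck--Messing theory (\cite{M}, Chapter V, Theorem 1.6) to the square-zero ideal $\pi R/\pi^2R$. Its trivial divided powers are nilpotent for every $p$. Since $j$ is an endomorphism modulo $\pi$, it acts on the value of the Dieudonn\'e crystal on $R/\pi^2$. It thus induces a linear map $o$ from the Hodge submodule to $\Lie X\otimes\pi R/\pi^2R$. For an ideal $I$ between $(\pi^2)$ and $(\pi)$, the endomorphism $\iota(\Pi)^mj$ lifts to $R/I$ if and only if $\Pi^m\circ o$ vanishes modulo $I$. Let $\mathfrak{b}_a$ be the ideal generated by $\pi$ and the coefficients of the $\Lie_a$-component of $o/\pi$. We obtain
\[
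\mathfrak{c}_m=(\pi)+\sum_{a=1}^d\tau_{a,m}\mathfrak{b}_a,\qquad \tau_{a,m}=t_at_{a+1}\cdots t_{a+m-1}.
\]
Compare this for $m=1$ with (\ref{known}). Modulo $\mathfrak{m}^2$ we find $\mathfrak{b}_a=R$ for $1\leq a<d$. Modulo $(t_1,\dots,t_{d-1})$ we find $\mathfrak{b}_d\not\subset(t_1,\dots,t_{d-1})$.

Now let $1\leq m\leq d-1$. Then $\mathfrak{c}_m\subset\mathfrak{m}^m$, and $\mathfrak{c}_m$ contains the $d-1$ distinct monomials $\tau_{1,m},\dots,\tau_{d-1,m}$ of degree $m$. They are linearly independent in $\mathfrak{c}_m/\mathfrak{m}\mathfrak{c}_m$. They all lie in the prime ideal $(t_m,\dots,t_{d-1})$. This prime contains neither $\tau_{d,m}=t_dt_1\cdots t_{m-1}$ nor $\mathfrak{b}_d$, so the $d-1$ monomials do not generate $\mathfrak{c}_m$. Hence $I_m$ needs at least $d$ generators. The class $m-1$ of $\iota(\Pi)^mj$ runs through all classes other than $-1$.
\end{proof}

\section{Intersection numbers with divisors}

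We begin with two properties of the function $Q$. Let $N$ be a finite $\Fq[t]$-module, and let $\mu$ be the M\"obius function of its poset of submodules. Dimensions are taken over $\Fq$. Recall that $\mu(N',N'')$ vanishes unless $N''/N'$ is semisimple, and that it is multiplicative over primary parts. It equals $(-1)^nq^{m\binom n2}$ if $N''/N'$ is a sum of $n$ copies of a simple module of dimension $m$. The $q$-binomial theorem gives
\begin{equation}\label{moebius}
M_N(T):=\sum_{N'\subset N}\mu(0,N')T^{\dim N'}=\prod_{\mathfrak{p}}\prod_{i=0}^{r_\mathfrak{p}-1}\bigl(1-(q^iT)^{\deg\mathfrak{p}}\bigr),
\end{equation}
where $r_\mathfrak{p}$ is the number of generators of the $\mathfrak{p}$-primary part of $N$. For $N\neq0$ we see that $M_N(1)=0$ and $Q(N)=-M_N'(1)$. If $A$ is an endomorphism of a vector space, we write $Q(A)$ and $M_A$ for the invariants of the corresponding module.

\begin{Lem}\label{Q}
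Let $N\neq 0$.
\begin{enumerate}[(i)]
\item With the last two sums running over all flags of submodules $0=N_0\subsetneq\dots\subsetneq N_s=N$,
\[
Q(N)=\sum_{N'\subset N}\mu(0,N')\dim N/N'=\sum(-1)^{s-1}\dim N/N_{s-1}=\sum(-1)^{s-1}\dim N_1 .
\]
\item Let $A$ be the action of $t$ on $N$, and let $N'$ be a submodule different from $0$ and $N$. Then
\[
\sum_{E\in\Hom_{\Fq}(N/N',N')}Q(A+E)=0 .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The first equality follows from $M_N(1)=0$. The second is the expression of $\mu$ as an alternating sum over chains. The third follows from the second because $N$ is isomorphic to its dual.

(ii) It is enough to show that the average of $M_{A+E}$ over $E$ is $M_{N'}M_{N/N'}$, since this product has a double zero at $T=1$. By (\ref{moebius}), $M_N(q^{-n})$ is the probability that $n$ random elements generate $N$. Fix $n$ generators of $N/N'$, and let $K$ be the kernel of the resulting map $\Fq[t]^n\to N/N'$. It is free of rank $n$. A choice of $E$ and of lifts of the generators defines a module homomorphism $\alpha:K\to N'$. The lifts generate $N$ under $A+E$ if and only if $\alpha$ is surjective.

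Since $E$ has values in $N'$ and kills $N'$, the map $\alpha$ is an affine-linear function of the pair consisting of $E$ and the lifts. Every $\alpha$ occurs, as one sees by forming the pushout of $K\subset\Fq[t]^n$ along $\alpha$. So $\alpha$ is uniformly distributed, and it is surjective with probability $M_{N'}(q^{-n})$. The required identity therefore holds at all $T=q^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $\Lambda$ is $g$-stable. Put $N=\Lambda/\pi\Lambda$, and take $\cS$ as in Lemma \ref{proper}(ii). The component $B=B'_\Lambda$ is smooth and projective, and the other components cut out a strict normal crossings divisor $\partial$ on it. By (\ref{chart}) the dual of $\Theta|_B$ is $\Omega^1_B(\log\partial)$. Lemma \ref{proper} allows us to compute on $B$, so
\[
(Y(g),B_\Lambda)=\sum_i(-1)^i\chi\bigl(B,\Omega^i_B(\log\partial)\bigr)=\chi_c(B\setminus\partial).
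\]
Here $\chi_c$ is the compactly supported \'etale Euler characteristic. The last equality reduces, by the residue filtration and inclusion-exclusion, to the case of a smooth projective variety without boundary. There both sides are the degree of the top Chern class.

By Lemma \ref{critical}, $B\setminus\partial$ is the set of linear forms $\ell\in\PP(N)_k$ that kill no nonzero submodule of $N$. Its indicator function is $\sum_{N'}\mu(0,N')\mathbf{1}_{\PP(N/N')}$. Since $\chi_c(\PP(N/N'))=\dim N/N'$, Lemma \ref{Q}(i) finishes the proof.
\end{proof}

Let $\psi$ be a character of $F$ that is trivial on $\pi O$ but not on $O$. We define the Fourier transform on $\End(V)$ by the kernel $\psi(\operatorname{tr}(gh))$ and the self-dual measure.

\begin{Cor}\label{fourier}
The Fourier transform of $g\mapsto(Y(g),B_\Lambda)$ is
\[
h\longmapsto(-1)^{d-1}q^{d/2}\bigl(Z(\iota(\Pi)^{-1}h),B_\Lambda\bigr).
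\]
\end{Cor}

\begin{proof}
Number each simplex $\Delta$ containing $\Lambda$ so that $\Lambda_s=\Lambda$, and let $\mathfrak{A}_\Delta\subset\End(V)$ be the order that stabilizes it. By Theorem \ref{C} and Lemma \ref{Q}(i), the given function is $\sum_{\Delta\ni\Lambda}(-1)^{s-1}n_s\mathbf{1}_{\mathfrak{A}_\Delta}$. The dual lattice of $\mathfrak{A}_\Delta$ is $\{h:h\Lambda_i\subset\Lambda_{i-1}\text{ for all }i\}$, and the volume of $\mathfrak{A}_\Delta$ is $q^{d/2}\prod_iq^{\binom{n_i}2}$.

Both sides of the asserted identity therefore vanish unless $h$ preserves $\Lambda$ and is nilpotent on $N=\Lambda/\pi\Lambda$. In that case the transform at $h$ is $(-1)^{d-1}q^{d/2}$ times
\[
\sum\dim(N/N_{s-1})\prod_{i=1}^s\bigl(-\mu(N_{i-1},N_i)\bigr),
\]
summed over all flags of submodules. Fix $N'=N_{s-1}$. By M\"obius inversion, the product of the first $s-1$ factors, summed over all chains from $0$ to $N'$, gives $1$. What remains is $-\sum_{N'}\mu(N',N)\dim N/N'$. By duality this is $-M'_N(1)=Q(N)$.
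\end{proof}

For the rest of this section $g$, $e$ and $f$ are as in Theorem \ref{D}. Put $\Lambda_e=O[g]e$. Every $g$-stable vertex has a unique representative $\Lambda$ with $e\in\Lambda\setminus\pi\Lambda$. Let $\mathcal{P}$ be the set of these representatives. For $\Lambda\in\mathcal{P}$ we put
\[
b(\Lambda)=\operatorname{length}\Lambda/\Lambda_e,\qquad \Lambda^-=\pi\Lambda+\Lambda_e,\qquad N_\Lambda=\Lambda/\Lambda^- .
\]
Then $\dim N_\Lambda\leq d-1$, and $N_\Lambda=0$ only for $\Lambda=\Lambda_e$. For $1\leq i\leq d-1$ let
\begin{equation}\label{Ji}
J_i=\sum_{\Lambda\in\mathcal{P},\ \dim N_\Lambda=i}Q(N_\Lambda).
\end{equation}

\begin{Lem}\label{matching}
With $\Delta$ running over the $g$-stable simplices, we have
\[
\sum_{\Lambda\in\mathcal{P}}Q(\Lambda/\pi\Lambda)=d,\qquad
-\sum_{\Lambda\in\mathcal{P}}Q(\Lambda/\pi\Lambda)\,b(\Lambda)=\sum_\Delta(-1)^{\dim\Delta}\kappa(\Delta)=-\sum_{i=1}^{d-1}(d-i)J_i .
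\]
\end{Lem}

\begin{proof}
The $g$-stable simplices correspond to the chains $\Lambda_1\subsetneq\dots\subsetneq\Lambda_s$ in $\mathcal{P}$ with $\pi\Lambda_s\subset\Lambda_1$. Those with top lattice $\Lambda_s=\Lambda$ are exactly the chains of $g$-stable lattices between $\Lambda^-$ and $\Lambda$ that end in $\Lambda$. For $\Lambda\neq\Lambda_e$ we pair each such chain $\Delta$ that does not contain $\Lambda^-$ with the chain $\Delta^+$ obtained by adding $\Lambda^-$. The two members of a pair have the same top lattice and dimensions of opposite parity. Only the vertex $\Lambda_e$ is left unpaired. Hence
\begin{equation}\label{cancel}
\sum_\Delta(-1)^{\dim\Delta}=1,\qquad\sum_\Delta(-1)^{\dim\Delta}b(\Lambda_s)=0 .
\end{equation}

By Lemma \ref{Q}(i), every function $\beta$ on $\mathcal{P}$ satisfies
\[
\sum_{\Lambda\in\mathcal{P}}Q(\Lambda/\pi\Lambda)\beta(\Lambda)=\sum_\Delta(-1)^{\dim\Delta}\sum_{a=1}^sn_a\beta(\Lambda_a).
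\]
For $\beta=1$ the inner sum is $d$. For $\beta=b$ it is $d\,b(\Lambda_s)-\kappa(\Delta)$, because $b(\Lambda_a)=b(\Lambda_s)-n_{a+1}-\dots-n_s$. Together with (\ref{cancel}) this gives the first two equalities.

For the last one, let $\dim N_\Lambda=i\geq1$. Passing from $\Delta$ to $\Delta^+$ splits $n_1$ into $d-i$ and $\dim\Lambda_1/\Lambda^-$. Therefore
\[
\kappa(\Delta^+)-\kappa(\Delta)=(d-i)\dim\Lambda_1/\Lambda^- .
\]
The chains $\Delta$ that do not contain $\Lambda^-$ correspond to the flags in $N_\Lambda$. By the last formula of Lemma \ref{Q}(i), the pairs with top lattice $\Lambda$ contribute $-(d-i)Q(N_\Lambda)$ in total.
\end{proof}

\begin{Pro}\label{first}
We have $(Y(g),\dv f)=v(\Res(g,f))+\sum_\Delta(-1)^{\dim\Delta}\kappa(\Delta)$.
\end{Pro}

\begin{proof}
By Lemma \ref{proper}(i) we may compute on the regular projective $W$-scheme $\PP_\cS$. The class of $\mathcal{K}_g$ in the rational Grothendieck group of coherent sheaves on the zero scheme is supported in dimension $\leq1$. Its one-dimensional part is the localized top Chern class of $\xi_g$ (\cite{Fu}, \S\S14.1, 18.3 and 20.1). Closed points contribute nothing to $(Y(g),C)$. So $(Y(g),C)$ is the intersection number of $C$ with a one-cycle, and in particular it is additive in $C$.

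On the generic fibre, $\xi_g$ has simple zeros at the points $(1:\lambda:\dots:\lambda^{d-1})$ with $P(\lambda)=0$ and no other zeros. The one-cycle is the closure of these points plus a combination of vertical curves. Put $f_0=z_e^d/\omega$. A principal divisor has degree zero on every vertical curve, so
\[
\bigl(Y(g),\dv(f/f_0)\bigr)=v(\Res(g,f)).
\]

The divisor of $f_0$ on $\M$ is vertical, because $z_e=0$ is a rational hyperplane. Let $\Lambda\in\mathcal{P}$, and let $\omega_\Lambda$ be the analogue of $\omega$ for a basis of $\Lambda$. Then $z_e^d/\omega_\Lambda$ generates $\det\Theta$ on the chart of the vertex $\Lambda$. Moreover $\omega$ equals $\pi^{b(\Lambda)}\omega_\Lambda$ up to a unit. Hence $\dv f_0=-\sum_{\Lambda\in\mathcal{P}}b(\Lambda)B_\Lambda$ on $U(g)$. Now apply Theorem \ref{C} and Lemma \ref{matching}.
\end{proof}

\section{An application to the upper half plane}

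In this section $d=2$, so the building is a tree. We write $[g_1,g_2]=g_1g_2-g_2g_1$.

\begin{proof}[Proof of Theorem \ref{E}]
In a basis $e_1,e_2$ of $V$, the field $\xi_g$ corresponds to the binary quadratic form $z_{e_1}z_{ge_2}-z_{e_2}z_{ge_1}$. A direct calculation shows that the resultant of the forms for $g_1$ and $g_2$ is $-\det[g_1,g_2]$. So $g_1$ and $g_2$ have no common eigenline. The convex set $\cS$ of lattices stable under both therefore contains no half-line, and $n$ is finite. If $n=0$, then $U(g_1)\cap U(g_2)$ is empty.

Let $n>0$. The common zeros of $\xi_{g_1}$ and $\xi_{g_2}$ on $\PP_\cS$ lie in the special fibre. At such a zero the kernels considered in the proof of Lemma \ref{proper} are stable under both endomorphisms. So the zero lies in $U(g_1)\cap U(g_2)$, and we may intersect the two zero divisors on the surface $\PP_\cS$.

We build up $\cS$ from a single vertex by attaching one edge at a time. For a single vertex the surface is $\PP^1_W$, and the intersection number is the valuation of the resultant. Attaching an edge is the blow-up $\beta$ of a smooth point of the special fibre; let $E$ be its exceptional curve. On a semistable curve $\Theta$ is the inverse of the relative dualizing sheaf, so $\Theta$ is replaced by $\beta^*\Theta(-E)$. Each zero divisor $Y_i$ is therefore replaced by $\beta^*Y_i-E$, and the intersection number changes by $E^2=-1$. There are $n-1$ such steps.
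\end{proof}

Assume that $n>0$. Let $r\geq0$ be maximal such that $g_i=c_i+\pi^rh_i$, where $c_i\in O$ and where $h_1,h_2$ stabilize a common lattice. Put
\[
\nu=v(\det[h_1,h_2])=v(\det[g_1,g_2])-4r,
\]
and consider the characteristic polynomials modulo $\pi$ of the elements of $Oh_1+Oh_2$.

\begin{Pro}\label{count}
We have
\[
n=(l+1)q^r+2\,\frac{q^r-1}{q-1},\qquad
l=\begin{cases}0&\text{if one of these polynomials is irreducible,}\\
\nu&\text{if one of them has two distinct roots in }\Fq,\\
\min(1,\nu)&\text{otherwise.}\end{cases}
\]
\end{Pro}

\begin{proof}
Let $h$ be integral over $O$. A vertex is stable under $\pi^rh$ if and only if it has distance at most $r$ from an $h$-stable vertex; for the nontrivial direction use the lattice $\Lambda+h\Lambda$. The stable subtrees of $h_1$ and $h_2$ meet. Hence $\cS$ is the $r$-neighbourhood of their intersection $\cS'$.

If a vertex $\Lambda$ had three neighbours in $\cS'$, both $h_i$ would be scalars on $\Lambda/\pi\Lambda$, contrary to the maximality of $r$. So $\cS'$ is a path, say of length $l$. Exactly $(l+1)(q-1)+2$ edges leave it, and this gives the formula for $n$.

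In the first case there is only one stable vertex. In the second we may assume that $h_1$ is diagonal with entries that are distinct modulo $\pi$. Its stable vertices form an apartment. If $b,c$ are the off-diagonal entries of $h_2$, then $h_2$ stabilizes a segment of length $v(bc)=\nu$ in this apartment. In the last case two neighbours already force both $h_i$ to be scalars modulo $\pi$, so $l\leq1$. Moreover one of the reductions has a unique eigenline, which is defined over $\Fq$. This line is common to both reductions if and only if $\nu>0$.
\end{proof}

\begin{Rem}\label{compare}
In the setting of \cite{T1}, Theorem 0.2, take $g_i=ps_{j_i}$. The right side of Theorem \ref{E} depends only on $Og_1+Og_2$. So we may assume that $g_1$ and $g_2$ anticommute and that $g_i^2=\eta_ip^{\beta_i}$, with units $\eta_i$ and $1\leq\beta_1\leq\beta_2$. Then $v(\det[g_1,g_2])=\beta_1+\beta_2$ and $r=\lfloor\beta_1/2\rfloor$. If $\beta_1$ is odd, then $l=1$. If $\beta_1$ is even, then $l=\beta_2-\beta_1$ when $\eta_1$ is a square and $l=0$ when it is not. With $\alpha_i=\beta_i-1$ these are the three cases of that theorem. They now also hold for $p=3$ and $\beta_1=1$, which is excluded there.
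\end{Rem}

\section{Integrals over division algebras}

We return to arbitrary $d$ and to the notation of Theorem \ref{D}. By Proposition \ref{first} and Lemma \ref{matching}, it remains to identify the number $J_i$ of (\ref{Ji}) with the integral over $O_{D_i}$. We pass through the matrix algebra. Fix $1\leq i\leq d-1$, and let $dA$ be the additive Haar measure on $M_i(F)$ that gives $GL_i(O)$ volume $1$. We write $\bar A$ for the reduction of $A\in M_i(O)$ modulo $\pi$.

\begin{Lem}\label{matrix}
We have $\displaystyle J_i=\int_{M_i(O)}Q(\bar A)\bigl(|\det P(A)|^{-1}-1\bigr)\,dA$.
\end{Lem}

\begin{proof}
Since $P$ is irreducible of degree greater than $i$, the function $\det P(A)$ has no zero on the compact set $M_i(O)$. The operator $\alpha\mapsto\alpha A-g\alpha$ on $\Hom_O(O^i,\Lambda_e)$ has determinant $\pm\det P(A)$. Hence $|\det P(A)|^{-1}$ is the number of $O$-linear maps $\alpha:O^i\to V/\Lambda_e$ with $\alpha A=g\alpha$. So the integral equals the finite sum
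\[
\sum_{\alpha\neq0}\ \int_{\{A\,:\,\alpha A=g\alpha\}}Q(\bar A)\,dA .
\]

Fix $\alpha\neq0$, with image $N=\Lambda/\Lambda_e$. The domain of integration is nonempty if and only if $\Lambda$ is $g$-stable. It is then a coset of $\Hom(O^i,\ker\alpha)$ and has volume $(\#N)^{-i}\vol M_i(O)$. Let $K$ be the kernel of $\Fq^i\to N/\pi N$; it is a proper subspace. The reduction of the domain is a coset of $\Hom(\Fq^i,K)$, and its elements preserve $K$. If $K\neq0$, the integral vanishes by Lemma \ref{Q}(ii).

If $K=0$, then $\dim N/\pi N=i<d$. This forces $\Lambda\in\mathcal{P}$, and $Q(\bar A)=Q(N_\Lambda)$ on the whole domain. For such a $\Lambda$ the number of surjections $O^i\to N$ is
\[
(\#N)^i\,q^{-i^2}\,\#GL_i(\Fq)=(\#N)^i/\vol M_i(O).
\]
So each $\Lambda\in\mathcal{P}$ with $\dim N_\Lambda=i$ contributes exactly $Q(N_\Lambda)$.
\end{proof}

\begin{Lem}\label{transfer}
Let $\Psi$ be a continuous function of the reduced characteristic polynomial. Then
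\[
\int_{M_i(O)}Q(\bar A)\Psi(A)\,dA=\int_{O_{D_i}}\Psi(x)\,dx .
\]
\end{Lem}

\begin{proof}
The case $i=1$ is trivial. Let $\mathsf{A}$ be $M_i(F)$ or $D_i$. Give $\mathsf{A}^\times$ the measure $d^\times x=|\Nrd x|^{-i}dx$, for which the unit group of a maximal order has volume $1$. Weyl's integration formula reads
\[
\int_{\mathsf{A}}\varphi(x)\Psi(x)\,dx=\sum_L\frac1{\#\operatorname{Aut}_F L}\int_L|\operatorname{disc}y|\,\Psi(y)\int_{\mathsf{A}^\times/L^\times}\varphi(hyh^{-1})\,d\dot h\,dy .
\]
Here $L$ runs over the \'etale algebras of degree $i$ that embed in $\mathsf{A}$. The measure $d\dot h$ is the quotient of $d^\times h$ by $|N_{L/F}y|^{-1}dy$, and we use the same Haar measure $dy$ on $L$ for both algebras. We take $\varphi(A)=Q(\bar A)\mathbf{1}_{M_i(O)}(A)$ on the one side and $\varphi=\mathbf{1}_{O_{D_i}}$ on the other, and we compare the inner integrals for regular $y$.

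If $L$ is not a field, it does not embed in $D_i$. In $M_i(F)$ the element $y$ then lies in the Levi factor of a proper parabolic subalgebra, with nilradical $\mathfrak{n}$. By the Iwasawa decomposition, the inner integral is a multiple of an orbital integral of the constant term $\int_{\mathfrak{n}}\varphi(\,\cdot+E)\,dE$. This constant term vanishes by Lemma \ref{Q}(ii).

If $L$ is a field, both inner integrals vanish unless $y$ is integral. For integral $y$, multiply them by $\vol(L^\times/\pi^{\mathbb{Z}})$. On the side of $D_i$ we get $\vol(D_i^\times/\pi^{\mathbb{Z}})=i$. On the matrix side we get the sum of $Q(\Lambda/\pi\Lambda)$ over the $y$-stable vertices in $F^i$. This is also $i$, by the first formula of Lemma \ref{matching} applied to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The first formula is Proposition \ref{first}. Lemmas \ref{matrix} and \ref{transfer} give
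\[
J_i=\int_{O_{D_i}}\bigl(|\Nrd P(x)|^{-1}-1\bigr)\,dx ,
\]
and the second formula now follows from Lemma \ref{matching}.
\end{proof}

Finally we derive (\ref{example}). The elements $x\in O_{D_i}$ with $v(\Nrd x)=n$ form a set of volume $q^{-in}$. Their eigenvalues have valuation $n/i\neq m/d$, so $v(\Nrd P(x))=\min(dn,mi)$. Hence
\[
J_i=\sum_{n\geq0}q^{-in}\bigl(q^{\min(dn,mi)}-1\bigr)=\sum_{n=0}^{m-1}q^{\min(n(d-i),\,(m-n)i)},
\]
because the terms $q^{(m-n)i}$ with $n\geq m$ cancel against $\sum_{n\geq0}q^{-in}$.

\begin{thebibliography}{KRY}

\bibitem[D]{D} V. G. Drinfeld, \emph{Coverings of $p$-adic symmetric regions}, Funct. Anal. Appl. 10 (1976), 107--115.

\bibitem[Fa]{Fa} G. Faltings, \emph{Toroidal resolutions for some matrix singularities}, in: Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

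\bibitem[HZ]{HZ} Q. He, B. Zhu, \emph{Kudla--Rapoport conjecture for the product of Drinfeld spaces}, arXiv:2612.03101.

\bibitem[J]{J} D. Junger, \emph{\'Equations pour le premier rev\^etement de l'espace sym\'etrique de Drinfeld}, arXiv:2202.01018.

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127 (1988), 629--646.

\bibitem[KR]{KR} S. Kudla, M. Rapoport, \emph{Height pairings on Shimura curves and $p$-adic uniformization}, Invent. Math. 142 (2000), 153--223.

\bibitem[KRY]{KRY} S. Kudla, M. Rapoport, T. Yang, \emph{Modular forms and special cycles on Shimura curves}, Ann. of Math. Studies 161, Princeton, 2006.

\bibitem[Le]{Le} E. Letellier, \emph{Fourier transforms of invariant functions on finite reductive Lie algebras}, Lecture Notes in Math. 1859, Springer, 2005.

\bibitem[LZ]{LZ} C. Li, W. Zhang, \emph{On the arithmetic Siegel--Weil formula for GSpin Shimura varieties}, Invent. Math. 228 (2022), 1353--1460.

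\bibitem[LiQ]{QL} Q. Li, \emph{An intersection formula for CM cycles on Lubin--Tate spaces}, Duke Math. J. 171 (2022).

\bibitem[LM]{LM} Q. Li, A. Mihatsch, \emph{Arithmetic transfer for inner forms of $GL_{2n}$}, arXiv:2307.11716.

\bibitem[LiX]{XL} X. Li, \emph{On the arithmetic Siegel--Weil formula for orthogonal Shimura varieties over a general totally real field}, arXiv:2610.31173.

\bibitem[M]{M} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Mu]{Mu} G. A. Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR Sbornik 34 (1978), 187--214.

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, Princeton, 1996.

\bibitem[R]{R} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

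\bibitem[Te]{Te} J. Teitelbaum, \emph{Geometry of an \'etale covering of the $p$-adic upper half plane}, Ann. Inst. Fourier 40 (1990).

\bibitem[T1]{T1} U. Terstiege, \emph{Antispecial cycles on the Drinfeld upper half plane and degenerate Hirzebruch--Zagier cycles}, Manuscripta Math. 125 (2008), 191--223; arXiv:math/0611307.

\bibitem[T2]{T2} U. Terstiege, \emph{Intersections of arithmetic Hirzebruch--Zagier cycles}, Math. Ann. 349 (2011), 161--213.

\bibitem[Wa]{Wa} H. Wang, \emph{L'espace sym\'etrique de Drinfeld et correspondance de Langlands locale I}, arXiv:1401.0530.

\end{thebibliography}

\end{document}
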